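\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\cal W}}
\newcommand{\A}{{\cal A}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\Large\bf Regularity of Willmore surfaces\\[3mm]
with free boundaries on curved supports}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $W^{2,2}$ Lipschitz immersions in $\R^n$ which are critical for the Willmore functional among surfaces meeting a given smooth submanifold orthogonally. We prove that they are smooth up to the boundary, and that they continue across the boundary if the submanifold is analytic. The same is shown for a prescribed contact angle in $\R^3$ and for a clamped boundary.
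\end{abstract}

\section{Introduction}

Let $f:\Sigma\to\R^n$, $n\ge3$, be an immersion of an oriented surface with boundary, with induced metric $g$, second fundamental form $A$ and mean curvature vector $H={\rm tr}_gA$. We are interested in the boundary behaviour of critical points of
\[
\W(f)=\frac14\int_\Sigma|H|^2\,d\mu_g
\]
when $f(\partial\Sigma)$ lies in a submanifold $S$, called the support. Kuwert and Lamm \cite{KL} proved that weak conformal critical points in $\R^3$ are smooth up to the boundary if $S$ is a plane which is met orthogonally, or if $S$ is a line. Their proof is by reflection, and they raised the problem of curved supporting surfaces and curves. Here we solve the regularity part of this problem, in any codimension and without assuming conformality.

As in \cite{KL} we put $Q_+=(-\pi,\pi)\times(0,1)$, $I=(-\pi,\pi)\times\{0\}$ and
\[
W^{2,2}_{\rm imm}(Q_+,\R^n)=\{f\in W^{2,2}\cap W^{1,\infty}(Q_+,\R^n):{\rm ess\,inf}\det g>0\}.
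\]
Orthonormalizing the traces of $f_x,f_y$ gives the unit tangent $\tau$ and the interior conormal $\eta$ almost everywhere on $I$. Let $S\subset\R^n$ be a smooth embedded submanifold of dimension $k$. We denote by ${\cal M}$ the class of $f\in W^{2,2}_{\rm imm}(Q_+,\R^n)$ with $f(I)\subset S$ which satisfy a fixed one of the following conditions almost everywhere on $I$.
\begin{itemize}
\item[(a)] {\em Orthogonal contact.} Here $1\le k\le n-1$, and $\eta\perp T_fS$.
\item[(b)] {\em Prescribed angle.} Here $n=3$, $k=2$, $N$ is a unit normal of $S$, $\theta:S\to(0,\pi)$ is smooth, and
$\eta=\cos\theta(f)\,N(f)\times\tau+\sin\theta(f)\,N(f)$.
\item[(c)] {\em Clamped boundary.} Here $k=1$, $\eta_0$ is a smooth unit normal field along $S$, and $\eta=\eta_0(f)$.
\end{itemize}
For $k=1$ condition (a) holds automatically, so that (a) includes the Navier problem for a support curve. In cases (a) and (b) we call $f\in{\cal M}$ {\em critical} if $\frac{d}{dt}\W(f_t)|_{t=0}=0$ for every $C^1$ curve $f_t$ in ${\cal M}$ with $f_0=f$ and $f_t=f$ outside a compact subset of $Q_+\cup I$. In case (c) we only ask that $D\W(f)\phi=0$ for $\phi\in C_c^\infty(Q_+,\R^n)$. We write $D_r(z)$ for discs, $D_r=D_r(0)$, $D_r^+=D_r\cap\{y>0\}$ and $I_r=D_r\cap\{y=0\}$.

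\medskip\noindent
{\bf Theorem } {\em Let $f\in{\cal M}$ be critical. Then every point of $I$ has a relative neighbourhood $U\subset Q_+\cup I$ and a bi-Lipschitz map $\kappa:U\to D_r^+\cup I_r$ of class $W^{2,2}$, with $\kappa(U\cap I)=I_r$, such that the following holds.
\begin{itemize}
\item[{\rm(1)}] $f\circ\kappa^{-1}$ is a smooth Willmore immersion on $D_r^+\cup I_r$.
\item[{\rm(2)}] If $S$ is real analytic, and so is $\theta$ in case {\rm(b)} or $\eta_0$ in case {\rm(c)}, then $f\circ\kappa^{-1}$ extends to a real analytic Willmore immersion on $D_r$.
\item[{\rm(3)}] If $f$ is conformal, then $\kappa$ can be taken to be a translation.
\end{itemize}}

Together with the interior theorem of Rivi\`ere \cite{Riv}, this gives $f\in C^\infty(Q_+\cup I)$ for conformal critical points. Statement (2) takes the place of the reflection principle.

The proof starts from the conservation laws of \cite{Riv}, which come from the invariance under translations, dilations and rotations, see Bernard \cite{Ber}. From Lan, Martino and Rivi\`ere \cite{LMR} we take the ideas of using the Bourgain--Brezis theorem to put the first potential into $L^2$, and of working without conformal coordinates. The difficulty at the boundary is that Wente's inequality fails under Neumann conditions \cite{DP}. We show that, in a frame adapted to $S$ and up to subcritical errors, certain components of the remaining potentials vanish on $I$. These components are enough: every Jacobian term which occurs has a vanishing factor, or is zero for algebraic reasons, or can be absorbed because $|\cos\theta|<1$. This yields $A\in L^p$ for some $p>2$. Smoothness then follows by a localized form of Angenent's parameter trick \cite{Ang,EPS}.

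For curved supports, smooth solutions of (a) in $\R^3$ with small prescribed area were constructed by Alessandroni and Kuwert \cite{AK}, and the stability of smooth solutions was studied by Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite{DRSS}. Gao, Wang and Zhu \cite{GWZ} recently proved compactness for weak branched conformal immersions satisfying (a), and obtained weak minimizers of constrained problems. For (c), the boundary regularity results of Sch\"atzle \cite{Sch} and of Da Lio, Palmurella and Rivi\`ere \cite{DPR} concern minimizers, and Blatt and Schlierf \cite{BS} have an $\varepsilon$-regularity estimate for surfaces clamped flatly along a line. To our knowledge, the boundary regularity of general weak critical points was known only in the two flat cases of \cite{KL}. We do not address existence or branch points.

In Section \ref{secrelated} we extend the theorem to energies with a Gau\ss\ curvature term and an area term. These include $\int|A|^2$ and $\int|A^\circ|^2$.

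Two examples show that a hypothesis on the angle is needed. Let $S=\{x_3=0\}\subset\R^3$. The map
\[
f(z)={\rm Re}\int_0^z(\cos\sqrt w,\sin\sqrt w,-i)\,dw
\]
is a conformal minimal immersion in $W^{2,2}_{\rm imm}(Q_+,\R^3)$ with $f(I)\subset S$, and its curvature is unbounded at $0$. Thus the constraint $f(I)\subset S$ alone does not give regularity, even for minimizers. The flat immersion $f(z)=(z+\frac1{10}z^{3/2},0)$ satisfies (b) with $\theta=0$, and its boundary curve is not $C^2$. Thus the range $0<\theta<\pi$ is optimal.

\section{Nondegeneracy of the constraints}

Let $\A=W^{1,2}\cap L^\infty$, with norm $\|\cdot\|_{L^\infty}+\|D\cdot\|_{L^2}$. Let $\A_0$ be the subspace of functions with zero trace, and let $\A(I)=W^{\frac12,2}\cap L^\infty(I)$ be the space of traces on $I$. These are Banach algebras. Composition with a smooth function is a smooth operator on $\A$ and on $\A(I)$, and it commutes with the trace. In particular $\det g$ is bounded from below on $I$. By $\Ext(a,b)$ we denote the extension with Cauchy data $(a,b)$ from Lemma \ref{lemext}.

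For an $\R^n$-valued one-form $E=E_i\,dx^i$ of class $\A$ we define
\[
{\cal R}(E)=\int\Big(\la H,{\rm div}_gE\ra-2g^{ik}g^{jl}\la H,A_{ij}\ra\la\partial_kf,E_l\ra+\frac12|H|^2g^{ij}\la\partial_if,E_j\ra\Big)d\mu_g,
\]
where ${\rm div}_gE=g^{ij}(\partial_iE_j-\Gamma_{ij}^kE_k)$. Differentiating $H=g^{ij}(\partial_{ij}f-\Gamma_{ij}^k\partial_kf)$ and $d\mu_g$ gives the first variation formula
\begin{equation}\label{eqfirst}
2D\W(f)\phi={\cal R}(d\phi)\quad\mbox{for }\phi\in W^{2,2}\cap W^{1,\infty}.
\end{equation}
With $C$ depending on $f$ we have
\begin{equation}\label{eqRbound}
|{\cal R}(E)|\le C\|H\|_{L^2({\rm spt}\,E)}\|E\|_\A.
\end{equation}

Consider cases (a) and (b). For $\xi\in S$ and $0\ne v\in T_\xi S$ put
\[
W(\xi,v)=\begin{cases}\R v\oplus(T_\xi S)^\perp&\mbox{in case (a)},\\
{\rm span}\{v,\ \cos\theta\,N\times v+\sin\theta\,|v|N\}&\mbox{in case (b)}.\end{cases}
\]
Let $\Pi^S(\xi)$ and $\Pi(\xi,v)$ be the orthogonal projections onto $(T_\xi S)^\perp$ and $W(\xi,v)^\perp$. We extend them smoothly, as projections, to nearby arguments. The constraints then read
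\[
f\in S,\qquad\Pi(f,f_x)f_y=0\qquad\mbox{on }I,
\]
together with the open condition $\la f_y,N\ra>0$ in case (b). The second equation has the linearization
\[
{\cal B}(\phi,\phi_x,\phi_y)=\Pi(f,f_x)\phi_y+\big(D\Pi(f,f_x)(\phi,\phi_x)\big)f_y.
\]
We regard ${\cal B}$ as a linear function of three independent arguments, with coefficients locally in $\A(I)$. It takes values in the range of $\Pi(f,f_x)$, because $D\Pi=(D\Pi)\Pi+\Pi\,D\Pi$ and $\Pi f_y=0$.

A field $\phi\in W^{2,2}\cap W^{1,\infty}$ with compact support in $Q_+\cup I$ is called {\em admissible} if on $I$
\begin{align*}
\Pi^S(f)\phi=0,\quad{\cal B}(\phi,\phi_x,\phi_y)&=0&&\mbox{in cases (a), (b)},\\
\phi=\phi_y&=0&&\mbox{in case (c)}.
\end{align*}
For a plane the next lemma corresponds to Section 3 of \cite{KL}.

\begin{lemma}\label{lemadm}
$f\in{\cal M}$ is critical if and only if $D\W(f)\phi=0$ for all admissible $\phi$.
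\end{lemma}

\proof In cases (a) and (b), the velocity of a curve in ${\cal M}$ is admissible. Conversely let $\phi$ be admissible, and let $\pi_S$ be the nearest point projection. On $I$ we define
\[
a_t=\pi_S(f+t\phi),\qquad b_t=\big({\rm Id}-\Pi(a_t,a_t')\big)(f_y+t\phi_y).
\]
These data satisfy the constraints for small $t$. At $t=0$ they equal $(f,f_y)$, and their derivative is $(\phi,\phi_y-{\cal B}(\phi,\phi_x,\phi_y))=(\phi,\phi_y)$. Hence
\[
f_t=f+t\phi+\Ext(a_t-f-t\phi,\ b_t-f_y-t\phi_y)
\]
is a compactly supported smooth variation in ${\cal M}$ with velocity $\phi$.

In case (c) we extend $\phi$ by zero, translate it upwards and mollify. This gives fields in $C_c^\infty(Q_+)$ which converge to $\phi$ in $W^{2,2}$ and have bounded gradients. Dominated convergence applies in (\ref{eqfirst}). \qed

\section{Conservation laws up to the boundary}\label{seccons}

From now on $f$ is critical. We work near a fixed point of $I$, taken as the origin, on a small half disc $\Omega=D_{r_0}^+$. Constants may depend on $f$, on the boundary data and on $r_0$. By $B$ we always denote a set of radius $r$ contained in $\Omega$ which is either a disc or an upper half disc centered on $I$.

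We use the following theorem of Bourgain and Brezis \cite{BB}. On a bounded Lipschitz domain in $\R^2$, for every $F\in L^2$ with $\int F=0$ there is a one-form $E\in\A_0$ with
\begin{equation}\label{eqBB}
dE=F\,dx\wedge dy,\qquad\|E\|_\A\le C\|F\|_{L^2}.
\end{equation}
By scaling, the constant is the same for all $B$.

\begin{lemma}\label{lemL}
There is $L\in L^2(\Omega,\R^n)$ such that ${\cal R}(E)=-\int\la L,dE\ra$ for all $E\in\A_0(\Omega)$. If $L_B$ denotes its mean value on $B$, then
\begin{equation}\label{eqL}
\|L-L_B\|_{L^2(B)}\le C\|H\|_{L^2(B)}.
\end{equation}
\end{lemma}

\proof Let $E\in\A_0(\Omega)$ be closed. Its extension by zero equals $d\phi$, where $\phi$ vanishes outside $\Omega$. This $\phi$ is admissible, so ${\cal R}(E)=0$. Hence on $\A_0(\Omega)$ the value ${\cal R}(E)$ depends only on $dE$. By (\ref{eqRbound}) and (\ref{eqBB}) it is bounded by $C\|dE\|_{L^2}$, and the Riesz theorem gives $L$. For (\ref{eqL}), test with the solution of (\ref{eqBB}) on $B$ for $F=L-L_B$, and use (\ref{eqRbound}). \qed

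For $a,b\in\R^n$ put $\{a,b\}=ab^T-ba^T\in\so(n)$. On $\so(n)$ we use the product $\la X,Y\ra=-\frac12{\rm tr}(XY)$, so that $\la\{a,b\},X\ra=\la a,Xb\ra$. With the Hodge star of $g$ we define the $L^2$ one-forms
\[
\sigma=\la L,df\ra,\qquad\rho=\{L,df\}+\{H,*df\}.
\]
They are the currents belonging to dilations and rotations. The next lemma is the only place in this section where the natural boundary conditions enter.

\begin{lemma}\label{lemtest}
Let $\Lambda=s\,{\rm Id}+X$, where $(s,X)\in\A(\Omega,\R\oplus\so(n))$ has compact support in $\Omega\cup I_{r_0}$. Assume that along $I$ we have $X(T_fS)\subset T_fS$ in cases {\rm(a), (b)}, and $\Lambda=0$ in case {\rm(c)}. Then
\[
\Big|\int_\Omega ds\wedge\sigma+\la dX\wedge\rho\ra\Big|\le C\|D\Lambda\|_{L^{4/3}(\Omega)}.
\]
\end{lemma}

\proof We have ${\rm div}_g(\Lambda\,df)=g^{ij}\partial_i\Lambda\,\partial_jf+\Lambda H$. The terms of ${\cal R}(\Lambda\,df)$ without a derivative of $\Lambda$ add up to $(1-2+1)s|H|^2=0$, since $X$ is skew. As $H$ is normal, we get ${\cal R}(\Lambda\,df)=\int\la H,dX\wedge*df\ra$. Therefore
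\begin{equation}\label{eqnoether}
{\cal R}(\Lambda\,df)+\int\la L,d\Lambda\wedge df\ra=\int ds\wedge\sigma+\la dX\wedge\rho\ra.
\end{equation}

We now correct $\Lambda\,df$ to the differential of an admissible field. Fix $\zeta\in C_c^\infty(\Omega\cup I_{r_0})$ with $\int_I\zeta\,dx=1$, and put
\[
m=\int_I\Lambda f_x\,dx,\qquad E_1=-m\,\zeta\,dx.
\]
By Stokes' theorem $d(\Lambda\,df+E_1)$ has integral zero. Thus (\ref{eqBB}) gives $E_0\in\A_0(\Omega)$ with $dE_0=-d\Lambda\wedge df-dE_1$. Extending by zero to $Q_+$ we obtain
\[
\Lambda\,df+E_1+E_0=d\phi_0,
\]
where $\phi_0\in W^{2,2}\cap W^{1,\infty}$ is supported in $\overline\Omega$. On $I$ we have $\partial_x\phi_0=\Lambda f_x-m\zeta$ and $\partial_y\phi_0=\Lambda f_y$. The Sobolev and trace inequalities yield
\begin{equation}\label{eqtrace}
|m|+\|\phi_0\|_{\A(I)}\le C\|\Lambda\|_{L^2(I)}\le C\|D\Lambda\|_{L^{4/3}(\Omega)}.
\end{equation}

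In case (c) the field $\phi_0$ is admissible, and we put $\psi=0$. In cases (a) and (b) we put $\psi=\Ext(a,b)$, where
\[
a=-\Pi^S(f)\phi_0,\qquad b=-{\cal B}(\phi_0+a,\ \partial_x\phi_0+a',\ \partial_y\phi_0).
\]
Then $\phi_0+\psi$ is admissible, because $\Pi(f,f_x)b=b$. The point is that $\Lambda$ drops out of $a'$ and $b$. First, $\Lambda f_x\in T_fS$ gives
\[
a'=-\big(D\Pi^S(f)f_x\big)\phi_0+\zeta\,\Pi^S(f)m.
\]
Secondly, $e^{tX}$ preserves the tangent and normal spaces of $S$ at $f$, and in case (b) it is a rotation about $N$. Hence $e^{t\Lambda}W(f,f_x)=W(f,e^{t\Lambda}f_x)$, that is $\Pi(f,e^{t\Lambda}f_x)e^{t\Lambda}f_y=0$. Differentiating at $t=0$ we find ${\cal B}(0,\Lambda f_x,\Lambda f_y)=0$, whence
\[
b=-{\cal B}(\phi_0+a,\ a'-m\zeta,\ 0).
\]
So $a,a',b$ are bounded in $\A(I)$ by the left side of (\ref{eqtrace}). Lemma \ref{lemext} gives $\|d\psi\|_\A\le C\|D\Lambda\|_{L^{4/3}}$.

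In all cases Lemma \ref{lemadm}, Lemma \ref{lemL} and (\ref{eqnoether}) now imply
\[
0={\cal R}(d\phi_0+d\psi)=\int\big(ds\wedge\sigma+\la dX\wedge\rho\ra\big)+\int\la L,dE_1\ra+{\cal R}(E_1+d\psi).
\]
The last two terms are bounded by $C\|D\Lambda\|_{L^{4/3}}$. \qed

Near $f(0)$ choose a smooth map $O$ into $SO(n)$ such that $O(\xi)(\R^k\times\{0\})=T_\xi S$ for $\xi\in S$. In case (b) we require $Oe_3=N$. In case (c) we require $O(f)e_1=\tau$ and $O(f)e_2=\eta$ on $I_{r_0}$. This is possible since $f|_I$ is injective near $0$ by Lemma \ref{lembilip}, and hence runs monotonically along $S$. For $\so(n)$-valued functions and forms we write $\hat Y=O(f)^{-1}YO(f)$. In cases (a) and (b) let
\[
\mathfrak g=\so(k)\oplus\so(n-k),\qquad\mathfrak m=\mathfrak g^\perp.
\]
Thus $\mathfrak m$ consists of the block off-diagonal matrices, and $[\mathfrak m,\mathfrak m]\subset\mathfrak g$.

\begin{lemma}\label{lempot}
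There are $T\in W^{1,2}(\Omega)$ and $R\in W^{1,2}(\Omega,\so(n))$ such that
\[
\sigma-dT\in L^4(\Omega),\qquad\hat\rho-dR\in L^4(\Omega).
\]
In cases {\rm(a)} and {\rm(b)} we have in addition $T=0$ and $R\in\mathfrak m$ on $I_{r_0}$.
\end{lemma}

\proof Let $(s,Y)$ be smooth with compact support in $\Omega\cup I_{r_0}$. On $I$ assume $Y\in\mathfrak g$ in cases (a), (b), and $(s,Y)=0$ in case (c). Apply Lemma \ref{lemtest} with $\hat X=Y$. Since $|\widehat{dX}-dY|\le C|Y|$ and $\|Y\|_{L^2}\le C\|DY\|_{L^{4/3}}$, we obtain
\[
\Big|\int ds\wedge\sigma+\la dY\wedge\hat\rho\ra\Big|\le C\|(ds,dY)\|_{L^{4/3}}.
\]
By the Hahn--Banach theorem there are forms $\sigma_0,\rho_0\in L^4$ such that
\[
\int ds\wedge(\sigma-\sigma_0)+\la dY\wedge(\hat\rho-\rho_0)\ra=0
\]
for all these $(s,Y)$. So $\sigma-\sigma_0$ and $\hat\rho-\rho_0$ are closed, and equal to $dT$ and $dR$ for some $T,R\in W^{1,2}$. In cases (a) and (b), Stokes' theorem then gives $\int_I(s_xT+\la Y_x,R\ra)\,dx=0$. Hence $T$ and the $\mathfrak g$-component of $R$ are constant on $I_{r_0}$, and we subtract these constants. \qed

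\section{Higher integrability of the curvature}\label{secint}

We represent the Gau\ss\ map by $J=\{v_2,v_1\}\in\A(\Omega,\so(n))$, where $v_1,v_2$ is an oriented orthonormal basis of the tangent plane. On $I$ we have $J=\{\eta,\tau\}$. Extending $\theta$ smoothly, we put
\[
Z=\hat J-J_0,\qquad J_0=\begin{cases}0&\mbox{in case (a)},\\ \cos\theta(f)\,\{e_2,e_1\}&\mbox{in case (b)},\\ \{e_2,e_1\}&\mbox{in case (c)}.\end{cases}
\]
In case (b), the matrix $\{N\times\tau,\tau\}$ generates the rotations about $N$, so it is conjugate under $O(f)$ to $\{e_2,e_1\}$. The constraints therefore imply that on $I_{r_0}$
\begin{equation}\label{eqZ}
Z\in\mathfrak m\quad\mbox{in cases (a), (b)},\qquad Z=0\quad\mbox{in case (c)}.
\end{equation}
For $\so(n)$-valued one-forms we write $[\alpha\wedge\beta]=([\alpha_1,\beta_2]-[\alpha_2,\beta_1])\,d\mu_g$. Here and in the next lemma, components refer to the frame $v_1,v_2$, and norms are taken with respect to $g$.

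\begin{lemma}\label{lemalg}
Almost everywhere we have $|dJ|=|A|$, $|\rho|^2\le2(|H|^2+|L|^2)$, and
\begin{align}
\la J,[dJ\wedge dJ]\ra&=(|H|^2-|A|^2)\,d\mu_g,\label{eqid1}\\
\la J,[dJ\wedge\rho]\ra&=|H|^2\,d\mu_g,\label{eqid2}\\
\la J,[\rho\wedge\rho]\ra+2\la J,\rho\ra\wedge\sigma&=2(|H|^2+|L|^2)\,d\mu_g.\label{eqid3}
\end{align}
\end{lemma}

\proof Write $L=L^\perp+l_1v_1+l_2v_2$. Then $\sigma_i=l_i$, and
\begin{align*}
(dJ)_i&=\{A_{i2},v_1\}-\{A_{i1},v_2\},\\
\rho_1&=l_2J+\{L^\perp,v_1\}-\{H,v_2\},\\
\rho_2&=-l_1J+\{L^\perp,v_2\}+\{H,v_1\}.
\end{align*}
For normal vectors $a,b$ we have
\[
\la\{a,v_i\},\{b,v_j\}\ra=\delta_{ij}\la a,b\ra,\qquad\la J,\{a,v_i\}\ra=0,
\]
which gives the statements on the norms. Moreover $[J,\{a,v_1\}]=\{a,v_2\}$ and $[J,\{a,v_2\}]=-\{a,v_1\}$. Using $\la J,[X,Y]\ra=\la[J,X],Y\ra$ we find
\begin{align*}
\la J,[(dJ)_1,(dJ)_2]\ra&=\la A_{11},A_{22}\ra-|A_{12}|^2=\tfrac12(|H|^2-|A|^2),\\
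\la J,[(dJ)_1,\rho_2]\ra&=\la A_{12},L^\perp\ra+\la A_{11},H\ra,\\
\la J,[(dJ)_2,\rho_1]\ra&=\la A_{12},L^\perp\ra-\la A_{22},H\ra,\\
\la J,[\rho_1,\rho_2]\ra&=|L^\perp|^2+|H|^2.
\end{align*}
Finally $\la J,\rho\ra\wedge\sigma=(l_1^2+l_2^2)\,d\mu_g$. \qed

For $B$ with center $z$ and radius $r$, let $B'=B\cap D_{r/2}(z)$. Choose $\chi\in C_c^\infty(D_r(z))$ with $0\le\chi\le1$, $\chi=1$ on $D_{r/2}(z)$ and $|D\chi|\le C/r$.

\begin{lemma}\label{lemwente}
Let $a\in\A(B)$ and $b,c\in W^{1,2}(B)$. If $B$ is a half disc, assume that one of $a,b,c$ vanishes on $I$. Then, with $e=|Db|+|Dc|$ and all norms taken on $B$,
\[
\Big|\int_B\chi\,a\,db\wedge dc\Big|\le C\|Da\|_{L^2}\|e\|_{L^2}^2+\frac Cr\|a\|_{L^\infty}\|e\|_{L^1}\|e\|_{L^2}.
\]
\end{lemma}

\proof Wente's inequality (see \cite[Section 3.1]{Hel}) implies that on a disc
\[
\Big|\int a\,db\wedge dc\Big|\le C\|Da\|_{L^2}\|Db\|_{L^2}\|Dc\|_{L^2},
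\]
provided that $a$ is bounded and one of the three functions has zero trace. The same estimate holds on a half disc: extend that function by zero and the other two by even reflection.

If $a=0$ on $I$, we apply this to $\chi a,b,c$ and use Poincar\'e's inequality. Otherwise we may assume that $b=0$ on $I$ or, for a disc, that $b$ has mean value zero. We write $\chi\,db=d(\chi b)-b\,d\chi$. The first term is treated as before. For the second we use $\|b\|_{L^2}\le C\|Db\|_{L^1}$. \qed

\begin{proposition}\label{propLp}
For some $p>2$, the map $J$ is of class $W^{1,p}$ on a half disc about the origin.
\end{proposition}

\proof Put $\alpha=\widehat{dJ}$, and
\[
w=|A|+|L|\in L^2(\Omega),\qquad h=1+|\sigma-dT|+|\hat\rho-dR|\in L^4(\Omega).
\]
Then $|\alpha-dZ|\le C$ and $|DZ|+|DR|+|DT|\le C(w+h)$. The identities of Lemma \ref{lemalg} are invariant under conjugation, so they hold for $\hat J,\alpha,\hat\rho$.

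We call a quantity depending on $B$ {\em negligible} if for each $\delta>0$ there are $r_\delta>0$ and $C_\delta$ such that, for $r\le r_\delta$, its absolute value is at most
\begin{equation}\label{eqnegl}
\delta\int_Bw^2+\frac{C_\delta}{r^2}\Big(\int_Bw\Big)^2+C_\delta\int_Bh^2.
\end{equation}
We write $\simeq$ for equality up to negligible terms. The integral $\int_Bh(w+h)$ is negligible. Hence in the integrals below we may interchange $\alpha,\hat\rho,\sigma$ with $dZ,dR,dT$.

Next let $a$ be a component of $\hat J$ or $Z$, and let $b,c$ be components of $Z$, $R$ or $T$. Then $\int_B\chi a\,db\wedge dc$ is negligible whenever Lemma \ref{lemwente} applies. Indeed $a$ is bounded, and $\|Da\|_{L^2(B)}\to0$ uniformly as $r\to0$.

We claim that $\int_B\chi|A|^2d\mu_g$ is negligible. By (\ref{eqid1}) and (\ref{eqid2}),
\[
\int_B\chi|A|^2d\mu_g\simeq\int_B\chi\,\la\hat J,[dZ\wedge(dR-dZ)]\ra.
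\]
This proves the claim for discs. It also proves it for half discs in case (c), where $Z=0$ on $I$.

Now let $B$ be a half disc in case (a) or (b). Let $Y$ stand for $Z$ or $R$, and split $Z$ and $Y$ according to $\mathfrak g\oplus\mathfrak m$. In $\la Z,[dY\wedge dY]\ra$, the term with three $\mathfrak m$-components is zero because $[\mathfrak m,\mathfrak m]\perp\mathfrak m$. Every other term contains a $\mathfrak g$-component, which vanishes on $I$ by (\ref{eqZ}) and Lemma \ref{lempot}. Also $T=0$ on $I$. Therefore
\[
\int_B\chi\la Z,[dY\wedge dY]\ra\simeq0,\qquad\int_B\chi\la\hat J,dR\ra\wedge dT\simeq0.
\]
Inserting $\hat J=Z+J_0$ into (\ref{eqid3}) and (\ref{eqid1}) we get
\begin{align}
2\int_B\chi(|H|^2+|L|^2)\,d\mu_g&\simeq\int_B\chi\la J_0,[\hat\rho\wedge\hat\rho]\ra,\label{eqabs1}\\
\int_B\chi(|H|^2-|A|^2)\,d\mu_g&\simeq\int_B\chi\la J_0,[\alpha\wedge\alpha]\ra.\label{eqabs2}
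\end{align}
In case (a) the right hand sides vanish. In case (b) the bracket of $\so(3)$ is the cross product. So for any form $\beta$
\[
|\la J_0,[\beta\wedge\beta]\ra|\le c_0|\beta|^2d\mu_g,\qquad c_0=\sup_\Omega|\cos\theta(f)|<1.
\]
Since $|\rho|^2\le2(|H|^2+|L|^2)$, the right side of (\ref{eqabs1}) can be absorbed, and $\int_B\chi|H|^2d\mu_g$ is negligible. Since $|\alpha|=|A|$, the claim then follows from (\ref{eqabs2}) in the same way.

Applying (\ref{eqL}) on $B'$ we have
\[
\int_{B'}|L|^2\le C\int_{B'}|A|^2+\frac C{r^2}\Big(\int_B|L|\Big)^2.
\]
Thus $\int_{B'}w^2$ is bounded by (\ref{eqnegl}), for any $\delta>0$ and all sufficiently small $B$.

Extend $w$ and $h$ evenly in $y$, and consider a small disc $D_r(z)$ near the origin. Either $D_{2r}(z)$ does not meet $I$, or $D_r(z)\subset D_{3r}(z')$ and $D_{6r}(z')\subset D_{8r}(z)$ for some $z'\in I$. So the estimate holds for all small pairs $D_r(z)\subset D_{8r}(z)$. By a finite covering it holds for all small pairs of concentric squares $q\subset2q$ near the origin. In terms of mean values it reads
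\[
(w^2)_q\le\delta\,(w^2)_{2q}+C_\delta\,(w_{2q})^2+C_\delta\,(h^2)_{2q},
\]
where $\delta$ is as small as we please. By Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter V, Proposition 1.1]{Gia}, this inequality together with $h\in L^4$ implies $w\in L^p$ near the origin for some $p>2$. Since $|dJ|=|A|\le w$, the proof is complete. \qed

\section{Smoothness and continuation across the boundary}\label{secsmooth}

By Proposition \ref{propLp} the tangent plane is continuous up to the boundary near the origin. We use this to write $f$ as a graph. For a chart $\Psi$ defined near $0\in\R^2\times\R^{n-2}$ we put $F_v(z)=\Psi(z,v(z))$.

\begin{lemma}\label{lemgraph}
Near the origin we have $f=F_u\circ\kappa$. Here $\Psi$ is a smooth chart, $\kappa$ is as in the Theorem, and $u\in W^{2,p}(D_r^+,\R^{n-2})$ satisfies $u(0)=0$, $Du(0)=0$. For $v$ near $u$ in $W^{2,p}$, the constraints for $F_v\circ\kappa$ are equivalent to
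\begin{equation}\label{eqgraphbc}
v\in V,\qquad{\cal C}(v):=\Pi_0v_y-\beta(x,v,v_x)=0\qquad\mbox{on }I_r,
\end{equation}
where in the three cases
\begin{itemize}
\item[{\rm(a)}] $V=\R^{k-1}\times\{0\}$, $\Pi_0$ is the projection onto $V$, and $\beta=0$;
\item[{\rm(b)}] $V=\R$, $\Pi_0=1$, and $\beta$ is smooth with $\beta(0)=\beta_{v_x}(0)=0$;
\item[{\rm(c)}] $V=\{0\}$, $\Pi_0={\rm Id}$, and $\beta=0$.
\end{itemize}
Furthermore $\W(F_v\circ\kappa)=\int{\cal F}(z,v,Dv,D^2v)$, where ${\cal F}$ is a polynomial of degree two in $D^2v$ with smooth coefficients. Its quadratic part at $(z,v,Dv)=0$ is $c|\Delta v|^2$ with $c>0$. For analytic data, $\Psi$, $\beta$ and ${\cal F}$ are analytic.
\end{lemma}

\proof Taking a subsequential limit of $(\tau,\eta)$ along $I$, we find an orthonormal pair $\tau_*,\eta_*$ which satisfies the constraint at $f(0)$ and has $J(0)=\{\eta_*,\tau_*\}$. Let $\gamma$ be a local parametrization of $S$ with $\gamma(0)=f(0)$, $D\gamma(0)$ isometric and $\gamma_x(0)=\tau_*$.

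In cases (a) and (c) we split $v=(v',v'')\in\R^{k-1}\times\R^{n-k-1}$. We choose an orthonormal normal frame $n_0,\dots,n_{n-k-1}$ along $\gamma$ with $n_0(0)=\eta_*$, and with $n_0=\eta_0$ in case (c). We put
\[
\Psi(x,y,v)=\gamma(x,v')+y\,n_0(x,v')+\sum_{j\ge1}v_j''\,n_j(x,v').
\]
Then $F_v(x,0)\in S$ means $v''=0$. Given this, the tangent plane of $F_v$ contains a nonzero normal vector of $S$ if and only if $v_y'=0$. In case (c) it contains $\eta_0$ if and only if $v_y=0$.

In case (b) we arrange $\gamma_v(0)=N\times\tau_*$ and put $\Psi(x,y,v)=\gamma(x,v)+y\eta_*$. Up to an open condition, the constraint says $\la\nu,N\ra=\cos\theta$, where $\nu$ is the unit normal of $F_v$ near $\tau_*\times\eta_*$. At $x=y=v=0$ we compute
\[
\partial_xF_v\times\partial_yF_v=(\cos\theta+v_y)N-\sin\theta\,N\times\tau_*+v_x\sin\theta\,\tau_*.
\]
So at $Dv=0$ the derivatives of $\la\nu,N\ra$ with respect to $v_x$ and $v_y$ are $0$ and $\sin^2\theta\ne0$. The implicit function theorem gives $\beta$.

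Now write $\Psi^{-1}\circ f=(\kappa,\tilde u)$. As $J$ is continuous, the tangent plane of this map is a graph of small slope over $\R^2$ near the origin. By Lemma \ref{lembilip}, $\kappa$ is bi-Lipschitz on a small closed half disc, and it maps the diameter into $\{y=0\}$. For small $r$, the image of the boundary of this half disc meets $D_r$ exactly in $I_r$. By invariance of domain, each component of $D_r\setminus I_r$ is either contained in the image or disjoint from it. At least one component is contained. They cannot both be, since then $\kappa^{-1}$ would map the open set $D_r$ injectively into the closed half plane with $\kappa^{-1}(0)=0$. After replacing $y$ by $-y$ in $\Psi$ if necessary, the image contains $D_r^+$.

The function $u=\tilde u\circ\kappa^{-1}$ is Lipschitz, and $Du\circ\kappa$ is a smooth function of $(f,J)$. Hence $u\in W^{2,p}$ and $Du(0)=0$. By the chain rule, composition with $\kappa$ maps $W^{2,p}$ boundedly into $W^{2,2}\cap W^{1,\infty}$ and preserves $\W$. The form of ${\cal F}$ follows from $H=g^{ij}(\partial_{ij}F_v)^\perp$. One finds $c=\frac14$ in cases (a), (c), and $c=\frac14\sin^2\theta$ in case (b). \qed

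\begin{proposition}\label{propsmooth}
The function $u$ is smooth up to the boundary near the origin.
\end{proposition}

\proof {\em Step 1: a periodic problem.} We identify the vertical sides of $Q_+$, so that $I$ becomes a circle. For $1<q<\infty$ let
\begin{align*}
{\cal X}_q&=\{v\in W^{2,q}(Q_+,\R^{n-2}):v\in V\mbox{ on }I,\ v=v_y=0\mbox{ on }\{y=1\}\},\\
{\cal Y}_q&=W^{1-\frac1q,q}(I,{\rm im}\,\Pi_0).
\end{align*}
Choose $\chi\in C_c^\infty(D_1)$ with $\chi=1$ on $D_{3/4}$. For small $\varepsilon>0$ we define
\begin{align*}
G(v)&=\int_{Q_+}\varepsilon^2{\cal F}(\varepsilon\chi z,\varepsilon v,Dv,\varepsilon^{-1}D^2v),\\
{\cal C}(v)&=\Pi_0v_y-\beta(\varepsilon\chi x,\varepsilon v,v_x).
\end{align*}
Both expressions extend smoothly to $\varepsilon=0$. With $p'=p/(p-1)$, consider
\[
{\cal N}(v,\lambda)=\big(DG(v)-\lambda\circ D{\cal C}(v),\ {\cal C}(v)\big)
\]
as a map from a neighbourhood of zero in ${\cal X}_p\times{\cal Y}_{p'}^*$ to ${\cal X}_{p'}^*\times{\cal Y}_p$.

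This map is smooth, jointly with $\varepsilon$. Indeed $W^{2,p}\subset C^1$, and the worst terms of $DG(v)\varphi$ are bounded by $|D^2v||D^2\varphi|$ and $|D^2v|^2|D\varphi|$. The second one is integrable, because $D\varphi\in L^q$ with $\frac1q=\frac12-\frac1p$, and $\frac2p+\frac1q\le1$. Moreover $W^{1,p}$ is an algebra which multiplies $W^{1,p'}$ into itself. This takes care of ${\cal C}(v)$ and $D{\cal C}(v)$.

At $\varepsilon=0$ and $(v,\lambda)=0$, the derivative of ${\cal N}$ is
\[
(v,\lambda)\mapsto\Big(2c\int\la\Delta v,\Delta\,\cdot\,\ra-\lambda\circ\Pi_0\partial_y,\ \Pi_0v_y\Big).
\]
We claim that this is an isomorphism. The operator $\Pi_0\partial_y:{\cal X}_q\to{\cal Y}_q$ has the right inverse $\Ext(0,\cdot)$. Denoting its kernel by ${\cal X}_q^0$, it therefore suffices to show that $\int\la\Delta v,\Delta\varphi\ra$ induces an isomorphism ${\cal X}_p^0\to({\cal X}_{p'}^0)^*$.

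The components decouple, and each satisfies $v_y=0$, or $v=0$, or both on $I$. In the first two cases we extend evenly or oddly to $-1<y<1$. So in all cases we are led to the Dirichlet operator $\Delta^2:W_0^{2,p}\to(W_0^{2,p'})^*$ on a flat cylinder. This is an isomorphism: there is a unique solution in $W_0^{2,2}$, and it lies in $W^{2,p}$ by the $L^p$ theory for the Dirichlet problem, applied locally (see \cite{ADN} and \cite[Theorem 2.22]{GGS}).

\smallskip
{\em Step 2: the multiplier.} From now on let $v(z)=\chi(z)u(\varepsilon z)/\varepsilon$, and define $\lambda\in{\cal Y}_{p'}^*$ by $\lambda(b)=DG(v)\Ext(0,b)$. Since $p>2$, $u(0)=0$ and $Du(0)=0$, we have $(v,\lambda)\to0$ as $\varepsilon\to0$. We fix $\varepsilon$ so small that $D{\cal N}(v,\lambda)$ is an isomorphism.

We have ${\cal C}(v)=0$ on $I_{3/4}$. For $\varphi\in{\cal X}_p$ supported in $D_{1/2}$, the curve
\[
v+t\varphi-\Ext\big(0,{\cal C}(v+t\varphi)-{\cal C}(v)\big)
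\]
keeps ${\cal C}$ fixed, and it changes $v$ only on a compact subset of $D_{3/4}$. By Lemma \ref{lemgraph} it induces a variation of $f$ in ${\cal M}$ with admissible velocity. Thus $DG(v)\varphi=\lambda(D{\cal C}(v)\varphi)$. In other words, both components of ${\cal N}(v,\lambda)$ vanish on $D_{1/2}$.

\smallskip
{\em Step 3: tangential derivatives.} Let $\zeta\in C_c^\infty(-\frac14,\frac14)$ be equal to one near $0$, and let $\Phi_t(x,y)=(x+t\zeta(x)\zeta(y),y)$. Define ${\cal N}_t$ in the same way as ${\cal N}$, using
\[
G_t(\tilde v)=G(\tilde v\circ\Phi_t^{-1}),\qquad{\cal C}_t(\tilde v)={\cal C}(\tilde v\circ\Phi_t^{-1})\circ\Phi_t.
\]
After a change of variables, $G_t$ and ${\cal C}_t$ have the same structure as $G$ and ${\cal C}$, with coefficients depending smoothly on $t$. So ${\cal N}_t$ is jointly smooth in $t$ and its arguments.

Put $v_t=v\circ\Phi_t$ and $\lambda_t(b)=\lambda(b\circ\Phi_t^{-1})$. By density of smooth functions, this is a continuous curve in ${\cal X}_p\times{\cal Y}_{p'}^*$. By construction ${\cal N}_t(v_t,\lambda_t)$ is the transform of ${\cal N}(v,\lambda)$ under $\Phi_t$. But $\Phi_t$ is the identity outside a compact subset of $D_{1/2}$, so Step 2 gives
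\[
{\cal N}_t(v_t,\lambda_t)={\cal N}(v,\lambda)\quad\mbox{for all small }t.
\]
By the implicit function theorem, $t\mapsto v_t$ is a $C^\infty$ curve in $W^{2,p}$. Near the origin $v_t(x,y)=v(x+t,y)$. We conclude that $\partial_x^lu\in W^{2,p}$ for all $l$, on a fixed rectangle $(-d,d)\times(0,d)$.

\smallskip
{\em Step 4: normal derivatives.} We view $u$ as a function of $y\in(0,d)$ with values in $C^l([-d,d])$, where $l$ is arbitrary. Then $u$ is of class $W^{2,p}$ in $y$. The Euler--Lagrange equation reads
\[
\partial_y^2{\cal F}_{u_{yy}}=\partial_yg_1+g_0,
\]
where $g_1={\cal F}_{u_y}-\partial_x{\cal F}_{u_{xy}}$ and $g_0=\partial_x{\cal F}_{u_x}-\partial_x^2{\cal F}_{u_{xx}}-{\cal F}_u$.

The functions $g_0,g_1$ contain at most two $y$-derivatives of $u$, and they are at most quadratic in the $\partial_x^ju_{yy}$. Hence they are integrable in $y$, and ${\cal F}_{u_{yy}}$ is continuous on $[0,d]$. Now ${\cal F}_{u_{yy}}=a\,u_{yy}+b$, where $a,b$ are smooth functions of $(z,u,Du,Du_x)$ and $a$ is invertible for small $d$. So $u$ is $C^2$ in $y$.

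If $u$ is $C^j$ in $y$ for some $j\ge2$ and all $l$, then $g_0,g_1$ are $C^{j-2}$. Hence ${\cal F}_{u_{yy}}$ and $u_{yy}$ are $C^{j-1}$. The proposition follows by induction. \qed

\begin{theorem}\label{thm1}
Statements {\rm(1), (2)} and {\rm(3)} of the Theorem in the introduction hold for every critical $f\in{\cal M}$.
\end{theorem}

\proof Statement (1) follows from Lemma \ref{lemgraph} and Proposition \ref{propsmooth}, after decreasing $r$.

For (2) we integrate by parts in the first variation. This leaves the boundary term $\int_I(\la b_3,\varphi\ra-\la b_2,\varphi_y\ra)\,dx$, where
\[
b_2={\cal F}_{u_{yy}},\qquad b_3=\partial_y{\cal F}_{u_{yy}}+\partial_x{\cal F}_{u_{xy}}-{\cal F}_{u_y}.
\]
So in addition to (\ref{eqgraphbc}), $u$ satisfies the natural boundary conditions
\begin{align*}
b_3'=0,\quad b_2''&=0&&\mbox{in case (a)},\\
b_3-\beta_ub_2+\partial_x(\beta_{u_x}b_2)&=0&&\mbox{in case (b)}.
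\end{align*}
At the origin, the linearized system has principal part $2c\Delta^2$. The principal boundary operators decouple, and for each component they are, up to constants, one of the pairs
\[
(v_y,\Delta v_y),\qquad(v,\Delta v),\qquad(v,v_y).
\]
For $\ell\ne0$, none of these pairs vanishes on a nontrivial function of the form $(a+by)e^{i\ell x-|\ell|y}$. This is the complementing condition.

Morrey's theorem \cite[Sections 6.7, 6.8]{Mor} states that smooth solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to the boundary. Hence $u$ extends analytically to a disc about the origin. The extension of $F_u$ solves the Willmore equation by the identity theorem.

For (3), extend $F_u$ smoothly across $I_r$ and let $\iota$ be an isothermal chart for its metric. If $f$ is conformal, then $\iota\circ\kappa$ is a bi-Lipschitz holomorphic or antiholomorphic map which sends $I$ into a smooth arc. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom} it is smooth up to $I$, and hence so is $f$. In the analytic case we use the analytic extension of $F_u$. Then $\iota$ and the arc are analytic, and Schwarz reflection continues $\iota\circ\kappa$ across $I$. \qed

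\section{Other curvature energies}\label{secrelated}

Let $K=\frac12(|H|^2-|A|^2)$ be the Gau\ss\ curvature and ${\cal K}(f)=\int K\,d\mu_g$. The functionals $\frac12\int|A|^2d\mu_g=2\W-{\cal K}$ and $\frac12\int|A^\circ|^2d\mu_g=\W-{\cal K}$ were considered in \cite{KL}. On a plane support they have the same critical points as $\W$, but on a curved support the natural boundary conditions differ.

\begin{theorem}\label{thm2}
Let $c_1,c_2\in\R$. Theorem \ref{thm1} also holds for critical points of
\[
\W(f)+c_1{\cal K}(f)+c_2\int d\mu_g,
\]
with the Willmore equation replaced by the Euler--Lagrange equation of this functional.
\end{theorem}

\proof We list the changes. Lemma \ref{lemadm} holds with the same proof. For the area term we add $2c_2\int g^{ij}\la\partial_if,E_j\ra\,d\mu_g$ to ${\cal R}(E)$. This adds $Cr^2$ to the right side of (\ref{eqL}), which is harmless since $h\ge1$. It also adds $4c_2\int s\,d\mu_g$ to (\ref{eqnoether}), which is bounded by $C\|D\Lambda\|_{L^{4/3}}$.

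By (\ref{eqid1}) we have ${\cal K}(f)=\frac12\int\la J,[dJ\wedge dJ]\ra$. For a one-form $E$ put $Y(E)=g^{ij}\{E_i^\perp,\partial_jf\}$. If $d\phi=\Lambda\,df+E$, then the variation of $J$ in direction $\phi$ is $[Y,J]$ with $Y=X+Y(E)$. Using invariance under conjugation and $[J,[J,dJ]]=-dJ$, we get
\[
D{\cal K}(f)\phi=\int\la J,[[dY,J]\wedge dJ]\ra=\int\la dY\wedge dJ\ra.
\]
This vanishes if $Y$ has zero trace. So ${\cal K}$ plays no role in Lemma \ref{lemL}, nor in case (c) of Lemma \ref{lemtest}.

In cases (a) and (b) of Lemma \ref{lemtest} we have $E=E_0+E_1+d\psi$. The form $E_0$ does not contribute, and $E_1+d\psi$ contributes at most $C\|D\Lambda\|_{L^{4/3}}$. Up to an error of the same size, $\int\la dX\wedge dJ\ra$ equals $\int\la d\hat X\wedge dZ\ra$. The last integral is zero, since $\hat X\in\mathfrak g$ and $Z\in\mathfrak m$ on $I$. Hence the conclusions of Lemma \ref{lemtest}, Lemma \ref{lempot} and Proposition \ref{propLp} remain valid.

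In Section \ref{secsmooth}, the quadratic part of ${\cal F}$ at the origin changes by a multiple of $\la v_{xx},v_{yy}\ra-|v_{xy}|^2$. By partial integration, the associated bilinear form vanishes on ${\cal X}_p^0\times{\cal X}_{p'}^0$. The matrix $a$ in Step 4 is unchanged at the origin. The principal parts of $b_2$ and $b_3$ change by multiples of $v_{xx}$ and $v_{xxy}$. These vanish on $I$ when $v=0$ and $v_y=0$ there, respectively, so the complementing condition still holds. \qed

\section{Appendix: Two auxiliary lemmas}

The first lemma is the standard right inverse of the trace; compare the appendix of \cite{KL}. It applies to compactly supported and to periodic data.

\begin{lemma}[Extension]\label{lemext}
For each $\delta>0$ there is a linear operator $\Ext$ such that $\psi=\Ext(a,b)$ satisfies $\psi=a$ and $\psi_y=b$ on $\{y=0\}$, and is supported within distance $\delta$ of ${\rm spt}(a,b)$. It is bounded from $W^{1,\infty}\times L^\infty$ to $W^{1,\infty}$, and from $W^{2-\frac1q,q}\times W^{1-\frac1q,q}$ to $W^{2,q}$ for $1<q<\infty$.
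\end{lemma}

\proof Let $j\in C_c^\infty(-1,1)$ be even with $\int j=1$, and let $\chi$ be a cutoff function which equals one near $0$ and vanishes for $y\ge\delta/2$. Put
\[
\Ext(a,b)(x,y)=\chi(y)\int j(s)\big(a(x+sy)+y\,b(x+sy)\big)\,ds.
\]
The first derivatives of the integral are sums of terms $\int j_1(s)c(x+sy)\,ds$, where $c\in\{a',b\}$ and $j_1\in C_c^\infty(-1,1)$. This gives the Lipschitz bound, and the Cauchy data follow from $\int sj(s)\,ds=0$. The second derivatives are sums of terms
\[
\frac1y\int j_2(s)\big(c(x+sy)-c(x)\big)\,ds.
\]
By Jensen's inequality and Fubini's theorem, the $q$-th power of the $L^q$ norm of such a term is at most $C\iint|t|^{-q}|c(x+t)-c(x)|^q\,dt\,dx$. This is the $q$-th power of the seminorm of $W^{1-\frac1q,q}$. \qed

\begin{lemma}\label{lembilip}
Let $\kappa\in W^{2,2}\cap W^{1,\infty}(D_{r_0}^+,\R^m)$, and assume that almost everywhere $|D\kappa\cdot v|\ge c|v|$ for all $v\in\R^2$, where $c>0$. Then $\kappa$ is bi-Lipschitz on $\overline{D_r^+}$ for small $r$.
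\end{lemma}

\proof Let $z,z'\in\overline{D_r^+}$ and $d=|z-z'|$. Put $U=D_{2d}(z)\cap\{y>0\}$, and let $M$ be the mean value of $D\kappa$ on $U$. The inequalities of Morrey and Sobolev--Poincar\'e give
\[
|\kappa(z)-\kappa(z')-M(z-z')|\le Cd^{\frac12}\|D\kappa-M\|_{L^4(U)}\le Cd\,\|D^2\kappa\|_{L^2(U)}.
\]
They also give $|D\kappa-M|\le C\|D^2\kappa\|_{L^2(U)}$ on a set of positive measure. Hence
\[
|\kappa(z)-\kappa(z')|\ge\big(c-C\|D^2\kappa\|_{L^2(D_{5r}^+)}\big)\,d,
\]
and the bracket is positive for small $r$. \qed

\end{document}
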